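\documentclass[letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[all]{xy}

\title{Left exact fibrant replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sSet}{s\mathbf{Set}}
\newcommand{\Mt}{\widetilde{M}}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Lex}{Lex}
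\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
  We construct an analogue of Kan's functor $\Ex^\infty$ for
  quasi-categories: a fibrant replacement for the Joyal model structure
  that commutes with finite limits and filtered colimits.  More
  generally, we'll determine exactly which Cisinski model structures on a
  topos have a left exact factorization into acyclic cofibrations and
  fibrations.  They include presheaf models for $(\infty,n)$-categories
  and the local and motivic model structures on an arbitrary site.  In
  each of them, the models of every finite limit theory form a model
  category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
There are two familiar ways to turn a simplicial set into a Kan complex.
One can attach fillers for horns until none is missing, or one can apply
Kan's functor $\Ex^\infty$ \cite{kan}.  The first method makes sense in
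any cofibrantly generated model category, but it destroys algebraic
structure: a filler attached to $X$ and a filler attached to $Y$ need not
make up a filler attached to $X\times Y$.  The second relies on the
geometry of barycentric subdivision, and in return it commutes with
finite limits.  It therefore carries simplicial monoids, rings and
categories to objects of the same kind.  Quillen uses this to put a model
structure on simplicial algebras \cite[\S II.4]{quillen}.

Away from the Kan--Quillen model structure such functors are scarce, and
multiplicative fibrant replacements tend to appear as hypotheses, as in
\cite{bmoperads}.  Morel and Voevodsky build a left exact one out of
Godement resolutions, for simplicial sheaves on a site of finite type
\cite[\S 2.1]{mv}.  In the Joyal model structure, barycentric subdivision
changes the homotopy type, and it is a folklore question whether any
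fibrant replacement commutes with finite limits, or even with finite
products.  We know of no printed source for the question and of no
earlier answer.  We'll answer it, and the corresponding question for all
Cisinski model structures:
\begin{enumerate}
\item The Joyal model structure has a fibrant replacement that commutes
  with finite limits and filtered colimits (Theorem \ref{thm:joyal}).
\item A Cisinski model structure has a left exact factorization into
  acyclic cofibrations and fibrations if and only if every subterminal
  object is fibrant and every functor $X\mapsto W\times_{\Sigma_k}X^k$
  preserves weak equivalences (Theorem \ref{thm:main}).
\item These conditions hold for complete Segal spaces, $\Theta_n$-spaces,
  $n$-quasi-categories, and simplicial sheaves on any site, local or
  $I$-local (Theorem \ref{thm:examples}).  They can fail in a cartesian
  model structure (Example \ref{ex:cubes}).
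\item When they hold, the model structure transfers to the models of any
  finite limit theory (Theorem \ref{thm:transfer}).
\end{enumerate}

The method comes from Isaacson's paper on symmetric cubical sets
\cite{isaacson}.  He needs an interval with a strict multiplication.
Instead of looking for a multiplication on a given cylinder, he produces
the cylinder by a factorization in a category of monoids, so that the
multiplication is present from the start \cite[\S 10]{isaacson}.  We do
the same thing to the identity functor of a topos: we attach fillers to
it in the category of left exact functors.  To see that this doesn't
change the homotopy type, we use the skeletal technique of \cite[\S
4]{isaacson}, which builds on work of Berger and Moerdijk
\cite{bmreedy} and of Cisinski.  There, pushouts of degeneracies give each
element an essentially unique nondegenerate form, and the resulting cells
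are quotients by symmetric groups.  Here the degeneracies are the
projections of a cartesian power, and the symmetric quotients are the
source of the second condition in (2).  That condition is a cartesian
relative of the hypotheses on symmetric powers in
\cite{gg,pavlovscholbach,white}.

The paper has two parts.  In Part \ref{part:one} we'll prove the general
criterion; the construction itself is the explicit formula
\eqref{eq:M}.  In Part \ref{part:two} we'll check the criterion in
examples, explain which properties of $\Ex^\infty$ cannot be kept, and
derive the transfer theorem.

\part{Attaching fillers}\label{part:one}

\section{Cisinski model structures}
Let $\E$ be a Grothendieck topos.  A \emph{Cisinski model structure} on
$\E$ is a cofibrantly generated model structure whose cofibrations are
the monomorphisms \cite{cisinski}.  We fix one throughout Part
\ref{part:one}.  Every object is cofibrant, so by Ken Brown's lemma a
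functor that takes acyclic cofibrations to weak equivalences preserves
all weak equivalences.  The subobject classifier $\Omega$ is injective,
so $\Omega\times X$ is a cylinder object for $X$.

We call the model structure \emph{cartesian} if $Z\times{-}$ preserves
weak equivalences for every $Z$.  By two-out-of-three, the
pushout-product of an acyclic cofibration and a monomorphism is then an
acyclic cofibration.

\begin{definition}
  A functor is \emph{left exact} if it preserves finite limits.  A
  \emph{left exact factorization} is a left exact functor
  $M:\E^{[1]}\to\E$ together with a natural factorization
  \begin{equation*}
    X \longrightarrow Mf \longrightarrow Y
  \end{equation*}
  of each arrow $f:X\to Y$ as an acyclic cofibration followed by a
  fibration.  A \emph{left exact fibrant replacement} is a left exact
  functor $R:\E\to\E$ with fibrant values, together with a natural
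  acyclic cofibration $\eta:\id\to R$.
\end{definition}
The first gives the second, with $RX=M(X\to 1)$.

We'll compute with presheaves and sheafify at the end.  Choose a small
site $\C$ for $\E$, and write $[c]$ for the sheaf associated to the
presheaf represented by $c$.  (If $\E$ is a presheaf category, take the
trivial topology.)  Call a map of presheaves an \emph{equivalence} if its
sheafification is a weak equivalence, and \emph{acyclic} if it is also a
monomorphism.  Sheafification preserves colimits and finite limits, so
acyclic maps are closed under coproducts, cobase change and transfinite
composition.

We'll recognize pushouts as follows.  Suppose $K\subseteq L$ and
$K'\subseteq L'$ are presheaves, and a map $L\to L'$ carries $K$ into
$K'$ and restricts to bijections
\begin{equation}\label{eq:complements}
  L(c)\setminus K(c) \longrightarrow L'(c)\setminus K'(c).
\end{equation}
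Then $L'$ is the pushout $K'\amalg_K L$.

\section{Extended powers}
If $\Sigma_k$ acts on $W$ and $Z$, write $W\times_{\Sigma_k}Z$ for the
quotient of $W\times Z$ by the diagonal action.  This construction
preserves colimits and monomorphisms in each variable, and it commutes
with sheafification.  We'll consider two conditions on the model
structure:
\begin{enumerate}
\item[(S1)] Every subobject of the terminal object is fibrant.
\item[(S2)] For every $k\ge 1$ and every object $W$ with an action of
  $\Sigma_k$, the functor $X\mapsto W\times_{\Sigma_k}X^k$ preserves weak
  equivalences.
\end{enumerate}
The case $k=1$ of S2 says that the model structure is cartesian.

\subsection{Necessity}
\begin{proposition}\label{prop:necessary}
  Suppose $R:\E\to\E$ has fibrant values and $\eta:\id\to R$ is a natural
  weak equivalence.
  \begin{enumerate}
  \item If $R$ preserves finite products, then S2 holds.
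  \item If $R$ is left exact and each $\eta_X$ is a monomorphism, then S1
    holds.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For (1), write $\Phi X=W\times_{\Sigma_k}X^k$.  A homotopy
  $\Omega\times X\to X'$, applied in all $k$ coordinates at once, gives a
  homotopy $\Omega\times\Phi X\to\Phi X'$.  So $\Phi$ preserves homotopy
  equivalences, and in particular weak equivalences between fibrant
  objects.  The composite
  \begin{equation*}
    W\times(RX)^k \longrightarrow RW\times(RX)^k \cong R(W\times X^k)
    \longrightarrow R\Phi X
  \end{equation*}
  is $\Sigma_k$-invariant.  It induces a natural map $\Phi RX\to R\Phi X$
  whose composite with $\Phi\eta_X$ is the weak equivalence
  $\eta_{\Phi X}$.  Hence for any map $g$, the map $\Phi g$ is a retract
  of $\Phi Rg$ in the homotopy category.  If $g$ is a weak equivalence,
  so is $\Phi Rg$, and therefore so is $\Phi g$.

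  For (2), let $V\subseteq 1$ and $X=1\amalg_V 1$.  The two points
  $x_0,x_1:1\to X$ have equalizer $V$.  Since $R$ is left exact, $R1=1$
  and the equalizer of $Rx_0$ and $Rx_1$ is $RV$.  But $Rx_i=\eta_Xx_i$
  and $\eta_X$ is a monomorphism, so this equalizer is also $V$.  Thus
  $V\cong RV$ is fibrant.
\end{proof}

\subsection{The skeleta of a cartesian power}
Suppose $j:A\to B$ is a monomorphism in $\E$, and regard $A(c)$ as a
subset of $B(c)$.  For $0\le l\le k$, let $F_l\subseteq B^k$ be the
subpresheaf of tuples whose entries take at most $l$ distinct values
outside $A$.  Then $F_0=A^k$ and $F_k=B^k$.

\begin{definition}
  For $k\ge 1$, the \emph{boundary} $\partial B^k$ is $F_{k-1}$.  It
  consists of the tuples with a repeated entry or an entry in $A$.  We
  write $\partial_kj$ for the inclusion $\partial B^k\to B^k$.
\end{definition}
Note that $\Sigma_k$ acts freely on $B^k(c)\setminus\partial B^k(c)$.

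\begin{lemma}\label{lemma:powers}
  Let $k\ge 1$.  Suppose $W'\times_{\Sigma_l}\partial_lj$ is acyclic for
  all $1\le l<k$ and all $\Sigma_l$-presheaves $W'$.  Then for any
  $\Sigma_k$-presheaf $W$, the map $W\times_{\Sigma_k}j^k$ is acyclic if
  and only if $W\times_{\Sigma_k}\partial_kj$ is.
\end{lemma}
\begin{proof}
  For $1\le l<k$, put
  \begin{equation*}
    V_l=\coprod_\varphi A^{\varphi^{-1}(0)},
  \end{equation*}
  where $\varphi$ runs over the functions
  $\{1,\dotsc,k\}\to\{0,1,\dotsc,l\}$ whose image contains $1,\dotsc,l$.
  The group $\Sigma_k\times\Sigma_l$ acts on $V_l$.  Define $V_l\times
  B^l\to F_l$ by sending $(\varphi,a,b)$ to the tuple whose $i$th entry
  is $a_i$ if $\varphi(i)=0$ and $b_{\varphi(i)}$ otherwise.  This map is
  $\Sigma_k$-equivariant and $\Sigma_l$-invariant, and it carries
  $V_l\times\partial B^l$ into $F_{l-1}$.

  A tuple in $F_l(c)\setminus F_{l-1}(c)$ has exactly one preimage for
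  each ordering of its $l$ values outside $A$.  By
  \eqref{eq:complements}, $F_{l-1}\to F_l$ is a cobase change of
  $V_l\times_{\Sigma_l}\partial_lj$.  Hence
  $W\times_{\Sigma_k}F_{l-1}\to W\times_{\Sigma_k}F_l$ is a cobase change
  of
  \begin{equation*}
    (W\times_{\Sigma_k}V_l)\times_{\Sigma_l}\partial_lj,
  \end{equation*}
  which is acyclic.  So $W\times_{\Sigma_k}A^k\to
  W\times_{\Sigma_k}\partial B^k$ is acyclic, and the lemma follows from
  two-out-of-three.
\end{proof}

\begin{corollary}\label{cor:corner}
  Suppose S2 holds and $j$ is an acyclic cofibration.  For every $k\ge 1$
  and every inclusion $W'\subseteq W$ of $\Sigma_k$-presheaves, the map
  \begin{equation*}
    \big(W'\times B^k\cup W\times\partial B^k\big)/\Sigma_k
    \longrightarrow W\times_{\Sigma_k}B^k
  \end{equation*}
  is acyclic.
\end{corollary}
\begin{proof}
  By S2, Lemma \ref{lemma:powers} and induction on $k$, both
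  $W\times_{\Sigma_k}\partial_kj$ and $W'\times_{\Sigma_k}\partial_kj$
  are acyclic.  The first of these is a cobase change of the second
  followed by the displayed monomorphism.  Now apply two-out-of-three.
\end{proof}

\section{Left exact fillers}
Here is where our formula comes from.  Think of the identity functor of a
presheaf category as an algebra, with a sort for each object and an
operation for each map.  Given $j:A\to B$, this algebra contains a
tautological $A$-shaped element of sort $A$.  Let's extend that element
freely over $B$, working among left exact functors.  At the object $c$,
this adjoins one variable of sort $A$ for each element of $B(c)\setminus
A(c)$.  An element of sort $X$ in the new algebra is then an $X$-valued
function of finitely many of these variables.  We won't need the
universal property, so we'll simply write down the result, in a form that
applies to arrows.

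\subsection{The functor $M_j$}
Fix a monomorphism $j:A\to B$ and an arrow $f:X\to Y$ in $\E$.  For
$c\in\C$ and a finite set $U$, let $P_c(U)$ be the set of commutative
squares
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{
      A^U\times[c] \ar[r]^-{x} \ar[d]_{j^U\times\id} & X \ar[d]^f \\
      B^U\times[c] \ar[r]_-{y} & Y.}}
\end{equation}
In particular $P_c(\emptyset)=X(c)$.

Suppose we're given $\theta:c'\to c$ and a function $\varphi:U\to U'\amalg
A(c')$.  They determine a map $A^{U'}\times[c']\to A^U\times[c]$ as
follows.  Its last coordinate is given by $\theta$.  Its $u$th coordinate
is the projection to the factor $\varphi(u)$ if $\varphi(u)\in U'$, and
is the projection to $[c']$ followed by $\varphi(u):[c']\to A$ otherwise.
The same recipe works with $B$ in place of $A$.  Precomposition gives a
\emph{substitution}
\begin{equation*}
  (\theta,\varphi)_\ast:P_c(U)\longrightarrow P_{c'}(U').
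\end{equation*}
Substitutions compose: we have
\begin{equation}\label{eq:substitution}
  (\theta',\varphi')_\ast(\theta,\varphi)_\ast=(\theta\theta',\psi)_\ast,
  \qquad
  \psi(u)=
  \begin{cases}
    \varphi'(\varphi(u)) & \text{if $\varphi(u)\in U'$,}\\
    \varphi(u)\theta' & \text{if $\varphi(u)\in A(c')$.}
  \end{cases}
\end{equation}

\begin{definition}
  Let
  \begin{equation}\label{eq:M}
    (\Mt_jf)(c)=\colim_{\substack{U\subseteq B(c)\setminus A(c)\\
        U\text{ finite}}}P_c(U),
  \end{equation}
  the transition maps being the substitutions along inclusions.
  Restriction along $\theta:c'\to c$ is the substitution $(\theta,u\mapsto
  u\theta)_\ast$, with $U'=U\theta\setminus A(c')$.  By
  \eqref{eq:substitution} this makes $\Mt_jf$ a presheaf.  We write
  $M_jf$ for its sheafification.
\end{definition}

The term $U=\emptyset$ gives a map $X\to\Mt_jf$.  A finite subset
$U\subseteq B(c)$ determines a tautological section $\tau_U:[c]\to
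B^U\times[c]$, and we send the square \eqref{eq:square} to $y\tau_U\in
Y(c)$.  This is compatible with enlarging $U$.  It is also compatible
with restriction, since the map defining the substitution $(\theta,
u\mapsto u\theta)_\ast$ carries $\tau_{U'}$ to $\tau_U\theta$.  We obtain
a natural factorization
\begin{equation*}
  X\longrightarrow M_jf\longrightarrow Y
\end{equation*}
of $f$.

For $k\ge 1$, let $W_k$ be the $\Sigma_k$-presheaf $c\mapsto
P_c(\{1,\dotsc,k\})$.  Substitution defines a map
\begin{equation}\label{eq:evaluation}
  e_k:W_k\times B^k\longrightarrow\Mt_jf,\qquad
  e_k(w,b)=(\id,i\mapsto b_i)_\ast w.
\end{equation}
By \eqref{eq:substitution}, it is a $\Sigma_k$-invariant map of
presheaves.

\begin{lemma}\label{lemma:fillers}
  \begin{enumerate}
  \item The functor $M_j:\E^{[1]}\to\E$ is left exact.
  \item Suppose $x:A\to X$ and $y:B\to Y$ satisfy $fx=yj$.  Then the
    composite $A\to X\to M_jf$ extends to a map $B\to M_jf$ lying over
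    $y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  As a functor of $f$, the set $P_c(U)$ is representable.  The colimit
  \eqref{eq:M} is filtered and sheafification is left exact, which proves
  (1).  For (2), the pair $(x,y)$ is a global element $w$ of $W_1$.  The
  map $b\mapsto e_1(w,b)$ sends $a\in A(c)$ to $x(a)\in P_c(\emptyset)$,
  and its composite with the projection to $Y$ is $y$.
\end{proof}

\subsection{Supports and skeleta}
For the rest of this section, assume that S1 holds and that $j$ is an
acyclic cofibration.  The next lemma does the job of the Eilenberg--Zilber
axiom on pushouts of degeneracies in \cite[\S 4]{isaacson}.  For functors
on sets and nonempty intersections, the corresponding statement is due to
Trnkov\'a \cite{trnkova}.

\begin{lemma}\label{lemma:supports}
  Suppose $B(c)$ is nonempty.  For any finite sets $U$ and $U'$, the
  square
  \begin{equation*}
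    \xymatrix{
      P_c(U\cap U') \ar[r] \ar[d] & P_c(U) \ar[d] \\
      P_c(U') \ar[r] & P_c(U\cup U')}
  \end{equation*}
  is a pullback of injections.
\end{lemma}
\begin{proof}
  Let $V$ be the image of $A\to 1$.  By S1, the map $A\to V$ extends over
  $B$, so there is a map $[c]\to B\to V$.  The projection
  $A\times[c]\to[c]$ is the pullback of $A\to V$ along this map, so it is
  an epimorphism.  The same is true of $B\times[c]\to[c]$.  Hence for
  $Z=A$ or $B$, the square of projections
  \begin{equation*}
    \xymatrix{
      Z^{U\cup U'}\times[c] \ar[r] \ar[d] & Z^U\times[c] \ar[d] \\
      Z^{U'}\times[c] \ar[r] & Z^{U\cap U'}\times[c]}
  \end{equation*}
  is a pullback square of epimorphisms.  In a topos, such a square is
  also a pushout.  The two squares thus form a pushout of epimorphisms in
  $\E^{[1]}$, and mapping it into $f$ gives the result.
\end{proof}

It follows that the transition maps in \eqref{eq:M} are injective, and
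that each element of $(\Mt_jf)(c)$ comes from $P_c(U)$ for a unique
smallest $U$.  We call this $U$ its \emph{support}.  Restriction does not
increase the size of the support, so the elements whose support has at
most $k$ members form a subpresheaf $\sk_k\subseteq\Mt_jf$.  We have
$\sk_0=X$ and $\bigcup_k\sk_k=\Mt_jf$.

Call an element of $W_k(c)$ \emph{degenerate} if it comes from $P_c(S)$
for a proper subset $S$ of $\{1,\dotsc,k\}$.  The degenerate elements
form a $\Sigma_k$-stable subpresheaf $\partial W_k$.

\begin{proposition}\label{prop:skeleta}
  For $k\ge 1$, the map $e_k$ induces a pushout square of presheaves
  \begin{equation*}
    \xymatrix{
      \big(\partial W_k\times B^k\cup W_k\times\partial B^k\big)/\Sigma_k
      \ar[r] \ar[d] & \sk_{k-1} \ar[d] \\
      W_k\times_{\Sigma_k}B^k \ar[r] & \sk_k.}
  \end{equation*}
\end{proposition}
\begin{proof}
  The element $e_k(w,b)$ comes from $P_c(U)$, where
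  $U=\{b_1,\dotsc,b_k\}\setminus A(c)$.  If $b\in\partial B^k$, then $U$
  has fewer than $k$ members.  If $w$ comes from $P_c(S)$, then
  $e_k(w,b)$ is supported on the $b_i$ with $i\in S$.  So the square is
  well defined.

  Suppose $b\notin\partial B^k$.  Then $i\mapsto b_i$ is a bijection
  $\{1,\dotsc,k\}\to U$, and $e_k({-},b)$ is the induced bijection
  $W_k(c)\to P_c(U)$ followed by the injection of $P_c(U)$ into the
  colimit.  It identifies the nondegenerate elements of $W_k(c)$ with the
  elements whose support is exactly $U$.  An element of
  $\sk_k(c)\setminus\sk_{k-1}(c)$ therefore has exactly one preimage for
  each ordering of its support, and these preimages form a single
  $\Sigma_k$-orbit.  Now apply \eqref{eq:complements}.
\end{proof}

\begin{corollary}\label{cor:acyclic}
  If S2 holds as well, then $X\to M_jf$ is an acyclic cofibration.
\end{corollary}
\begin{proof}
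  By Proposition \ref{prop:skeleta} and Corollary \ref{cor:corner}, each
  map $\sk_{k-1}\to\sk_k$ is acyclic.  Hence so is $X\to\Mt_jf$.
\end{proof}

\section{The small object argument can be made left exact}
\begin{proposition}\label{prop:soa}
  Suppose S1 and S2 hold, and let $J$ be a set of acyclic cofibrations.
  There is a left exact functor $M:\E^{[1]}\to\E$ and a natural
  factorization $X\to Mf\to Y$ of each $f:X\to Y$ as an acyclic
  cofibration followed by a map with the right lifting property against
  $J$.
\end{proposition}
\begin{proof}
  We may assume that $J$ is nonempty.  Choose an infinite regular
  cardinal $\kappa\ge|J|$ such that the domains of the maps in $J$ are
  $\kappa$-presentable.  Choose a sequence $(j_\alpha)_{\alpha<\kappa}$
  in $J$ in which each member of $J$ occurs cofinally often.  Define
  $f_\alpha:X_\alpha\to Y$ for $\alpha\le\kappa$ by
  \begin{equation*}
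    f_0=f,\qquad X_{\alpha+1}=M_{j_\alpha}f_\alpha,\qquad
    X_\lambda=\colim_{\alpha<\lambda}X_\alpha\quad\text{for limit $\lambda$,}
  \end{equation*}
  and put $Mf=X_\kappa$.

  Each $f\mapsto f_\alpha$ is a left exact endofunctor of $\E^{[1]}$.
  This follows by induction from Lemma \ref{lemma:fillers}(1), since
  filtered colimits commute with finite limits in $\E$.  The map $X\to
  Mf$ is an acyclic cofibration by Corollary \ref{cor:acyclic}.  Finally,
  suppose we're given a lifting problem for $j:A\to B$ in $J$ against
  $Mf\to Y$.  The map $A\to Mf$ factors through some $X_\alpha$, and we
  may increase $\alpha$ so that $j_\alpha=j$.  Lemma
  \ref{lemma:fillers}(2) solves the problem in $X_{\alpha+1}$.
\end{proof}

This completes the proof of our criterion.

\begin{theorem}\label{thm:main}
  For a Cisinski model structure on a Grothendieck topos, the following
  are equivalent:
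  \begin{enumerate}
  \item There is a left exact factorization.
  \item There is a left exact fibrant replacement.
  \item Conditions S1 and S2 hold.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We've seen that (1) implies (2), and (2) implies (3) by Proposition
  \ref{prop:necessary}.  For the remaining implication, apply Proposition
  \ref{prop:soa} to a set of generating acyclic cofibrations.
\end{proof}

\part{Examples and algebras}\label{part:two}

\section{Free actions}
Condition S2 involves quotients by actions that are far from free.  Lemma
\ref{lemma:powers} lets us trade them for quotients that are free
relative to a subobject, and these are usually well behaved.  In this
section we assume that $\E$ has a cartesian Cisinski model structure of
one of the following two kinds:
\begin{enumerate}
\item[(A)] $\E$ is the category of presheaves on an Eilenberg--Zilber
  category $\C$ whose only isomorphisms are identities.
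\item[(B)] $\E$ is the category of simplicial sheaves on a small site
  $\D$, and every local weak equivalence is a weak equivalence.  Here we
  take $\C=\D\times\Delta$.
\end{enumerate}
All that we need about Eilenberg--Zilber categories is the following
fact from \cite[\S 4]{isaacson}.  In case (A), a presheaf $L$ is obtained
from a subpresheaf $K$ by attaching, in order of degree, one cell
$\partial[r]\to[r]$ for each nondegenerate element of $L$ outside $K$.
Both $\Delta$ and $\Theta_n$ have this property \cite{bergnerrezk}.

\begin{lemma}\label{lemma:free}
  Let $G$ be a finite group and $u:K\to L$ an acyclic map of presheaves
  with $G$-action.  Suppose $G$ acts freely on each set $L(c)\setminus
  K(c)$.  Then $K/G\to L/G$ is acyclic.
\end{lemma}
\begin{proof}
  In case (A), the group permutes the nondegenerate elements outside $K$
  freely.  So $u$ is built by attaching cells $G\times\partial[r]\to
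  G\times[r]$, and it is an acyclic cofibration in the projective model
  structure on $G$-objects.  Passage to orbits is a left Quillen functor
  for that model structure.

  In case (B), let $EG$ be a contractible simplicial set with a free
  action of $G$.  Filtering $EG$ by its skeleta exhibits $EG\times_Gu$ as
  a composite of cobase changes of coproducts of pushout-products of $u$
  with $\partial\Delta[n]\to\Delta[n]$.  It is therefore acyclic.  Now
  factor the monomorphism $K/G\to L/G$ as
  \begin{equation*}
    K/G\longrightarrow K/G\amalg_{EG\times_GK}(EG\times_GL)
    \longrightarrow L/G.
  \end{equation*}
  The first map is a cobase change of $EG\times_Gu$.  For each $d\in\D$,
  the simplicial set $L(d)$ is obtained from $K(d)$ by attaching free
  cells $G\times\Delta[n]$.  By the gluing lemma and induction over these
  cells, the second map is a weak homotopy equivalence at each $d$.  So
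  it is an equivalence.
\end{proof}

\begin{proposition}\label{prop:stwo}
  Condition S2 holds in cases (A) and (B).
\end{proposition}
\begin{proof}
  Let $j$ be an acyclic cofibration.  We show by induction on $k$ that
  $W\times_{\Sigma_k}\partial_kj$ is acyclic for all $W$.  The model
  structure is cartesian, so $j^k$ is acyclic.  Lemma \ref{lemma:powers},
  applied to the constant presheaf $\Sigma_k$, shows that $\partial_kj$
  is acyclic.  Hence so is $W\times\partial_kj$.  The action of
  $\Sigma_k$ on the complement of its image is free, so Lemma
  \ref{lemma:free} completes the induction.

  Applying Lemma \ref{lemma:powers} once more, we find that
  $W\times_{\Sigma_k}j^k$ is acyclic for all $k$ and $W$.  Condition S2
  follows by Ken Brown's lemma.
\end{proof}

\section{Quasi-categories and other examples}

\subsection{The Joyal model structure}
Recall that the Joyal model structure on $\sSet$ is a cartesian Cisinski
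model structure.  Its fibrant objects are the quasi-categories, and the
inner horn inclusions are acyclic cofibrations \cite[\S\S 2.2.5,
2.4.6]{htt}.

\begin{theorem}\label{thm:joyal}
  There is a functor $R:\sSet\to\sSet$ and a natural map $\eta:\id\to R$
  with the following properties:
  \begin{enumerate}
  \item $RX$ is a quasi-category.
  \item $\eta_X$ is a monomorphism, a categorical equivalence, and a
    bijection on vertices.
  \item $R$ commutes with finite limits and filtered colimits.
  \end{enumerate}
  Moreover, the Joyal model structure has a left exact factorization.
\end{theorem}
\begin{proof}
  The only subobjects of $\Delta[0]$ are $\emptyset$ and $\Delta[0]$, and
  both are quasi-categories.  So S1 holds, and S2 holds by Proposition
  \ref{prop:stwo}.  Theorem \ref{thm:main} gives the last statement.

  Now apply Proposition \ref{prop:soa} to the set $J$ of inner horn
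  inclusions, with $\kappa=\omega$, and put $RX=M(X\to\Delta[0])$.  It
  remains to consider vertices and filtered colimits.  An inner horn
  inclusion $j:A\to B$ is bijective on vertices, so $U=\emptyset$ is the
  only term of \eqref{eq:M} in degree $0$.  The simplicial sets
  $A^U\times\Delta[n]$ and $B^U\times\Delta[n]$ are finite, so each $M_j$
  commutes with filtered colimits.  Hence $R$ does too.
\end{proof}

\begin{remark}
  No functor with these properties can preserve fibrations, as
  $\Ex^\infty$ does.  The inclusion $\Delta[1]\to\Delta[2]$ of the edge
  $02$ is a Joyal fibration, and the pullback of $\Lambda_1[2]\to\Delta[2]$
  along it is $\partial\Delta[1]\to\Delta[1]$.  If $R$ preserved
  fibrations, it would take this square to the pullback of a weak
  equivalence along a fibration, with all objects fibrant.  Then
  $\partial\Delta[1]\to\Delta[1]$ would be a categorical equivalence.

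  Nor can $R$ commute with countable products, for then categorical
  equivalences would be stable under them.  The spine inclusions
  $\mathrm{Sp}[n]\to\Delta[n]$ are categorical equivalences, but no
  finite chain of edges in $\prod_n\mathrm{Sp}[n]$ leads from the first
  vertex to the last.

  We have not made $R$ a monad, and we don't know whether this can be
  done.
\end{remark}

\subsection{Higher categories and sheaves}
Let $\D$ be a small site and $I$ a simplicial sheaf on it with a global
point.  The \emph{$I$-local} model structure on simplicial sheaves is the
left Bousfield localization of the local injective model structure at the
projections $X\times I\to X$ \cite{mv,jardine}.  For $I=1$ it is the local
model structure itself, and for $I=\mathbf{A}^1$ it is the motivic one.

\begin{theorem}\label{thm:examples}
  Each of the following model structures has a left exact factorization:
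  \begin{enumerate}
  \item Rezk's model structures for complete Segal spaces and for
    $\Theta_n$-spaces \cite{rezkcss,rezktheta}.
  \item Ara's model structure for $n$-quasi-categories \cite{ara}.
  \item The $I$-local model structure on simplicial sheaves on any small
    site.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The model structures in (1) and (2) are cartesian Cisinski model
  structures, by the papers cited.  Those in (1) are of kind (B), for the
  trivial topology, and the one in (2) is of kind (A).  In each case the
  only subterminal objects are $\emptyset$ and $1$, which are fibrant.

  In (3), the fibrant objects are the locally injective fibrant $Z$ for
  which $Z\to Z^I$ is a local weak equivalence.  They are closed under
  exponentials, so the model structure is cartesian, and it is of kind
  (B).  A subterminal object $V$ is a sheaf of sets, so it is fibrant in
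  the local model structure.  Since $I$ has a global point, $V^I=V$.
  Thus S1 holds.

  In all three cases we conclude by Proposition \ref{prop:stwo} and
  Theorem \ref{thm:main}.
\end{proof}
Part (3) needs no finiteness hypothesis on the site.  On the other hand,
the functor of Morel and Voevodsky also preserves fibrations, and we make
no such claim for ours.

\begin{example}\label{ex:cubes}
  Condition S2 is strictly stronger than being cartesian.  Consider the
  model structure on cartesian cubical sets that comes from the original,
  nonequivariant model of cubical type theory \cite{awodey}.  It is
  cartesian, and the interval $I$ is weakly contractible in it.  However,
  $I^2/\Sigma_2$ is not weakly contractible.  This was observed by
  Buchholtz and Sattler; see the introduction of \cite{accrs}.  So S2
  fails, and by Proposition \ref{prop:necessary} no fibrant replacement
  for this model structure commutes with finite products.
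\end{example}

\section{Model structures for finite limit theories}
Let $\T$ be a small category with finite limits, and write $\Lex(\T,\E)$
for the category of left exact functors $\T\to\E$.  Suitable choices of
$\T$ give the monoids, rings, lattices, internal categories or internal
groupoids in $\E$.  For the Kan--Quillen model structure, the theorem
below goes back to Quillen \cite[\S II.4]{quillen}; see Horel \cite{horel}
for internal categories.  Algebras over operads can be treated in other
model categories by the filtrations of \cite{pavlovscholbach}.  Here we
allow equations with repeated variables, and partially defined
operations as well.

\begin{theorem}\label{thm:transfer}
  Suppose $\E$ has a Cisinski model structure satisfying S1 and S2, for
  instance one of those in Theorems \ref{thm:joyal} and
  \ref{thm:examples}.  Let $S$ be any set of objects of $\T$.  Then
  $\Lex(\T,\E)$ has a combinatorial model structure in which a map $g$ is
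  a weak equivalence (respectively, a fibration) if and only if $g_s$ is
  one for each $s\in S$.
\end{theorem}
\begin{proof}
  The category $\Lex(\T,\E)$ is locally presentable.  The evaluation
  functor to $\E^S$ preserves limits and filtered colimits, so it has a
  left adjoint.  By Kan's transfer theorem \cite[Theorem
  11.3.2]{hirschhorn}, it is enough to show that a map $g:X\to Y$ with
  the left lifting property against all fibrations is a weak equivalence.

  Let $M$ be a left exact factorization.  The functor $t\mapsto g_t$ from
  $\T$ to $\E^{[1]}$ is left exact, and hence so is $Z:t\mapsto M(g_t)$.
  We obtain a factorization
  \begin{equation*}
    X\xrightarrow{\ i\ }Z\xrightarrow{\ p\ }Y
  \end{equation*}
  of $g$ in $\Lex(\T,\E)$, in which every $i_t$ is a weak equivalence and
  every $p_t$ is a fibration.  Since $g$ lifts against $p$, it is a
  retract of $i$.  So $g$ is a weak equivalence.
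\end{proof}

\end{document}
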